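\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\hh}{\hat h}
\newcommand{\PrePer}{\operatorname{PrePer}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Subpolynomial bounds for portraits]{Subpolynomial bounds for portraits of quadratic rational maps with a small critical cycle}
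\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pre-periodic point, critical point, uniform boundedness, Runge's method}
\subjclass{Primary 37P05; Secondary 37P35, 11G50}

\begin{document}

\begin{abstract}
The uniform boundedness conjecture of Morton and Silverman is open for quadratic rational maps with a critical point of period three or four. The known classifications of their portraits over $\Q$ assume that long rational cycles do not exist. We prove unconditionally that such a map, defined over a number field of degree $d$ and having $s$ primes of bad reduction, has at most $C(\varepsilon,d)(s+1)^{\varepsilon}$ rational pre-periodic points, for every $\varepsilon>0$. The constant is effective, and there is no restriction on the height of the map. The best previous bound had order $s\log s$. Only the primes in the denominator of a natural parameter need to be counted, so the conjecture holds for all integral parameters.
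\end{abstract}

\maketitle

\section{Introduction}\label{intro_section}
Let $K$ be a number field and let $f\in K(x)$ have degree at least two. A point of $\PP^1(K)$ is \textbf{pre-periodic} for $f$ if its forward orbit is finite. These points form a finite set $\PrePer(f,K)$, and the directed graph that $f$ induces on this set is the \textbf{portrait} of $f$ over $K$. We call a prime of $K$ \textbf{bad} for $f$ if no conjugate of $f$ over $\bar K$ has good reduction above it. The absolute logarithmic height is denoted by $h$, and the canonical height by $\hh$.

\subsection{Families of quadratic dynamical systems}
Morton and Silverman \cite{MS} conjectured that $\#\PrePer(f,K)$ is bounded in terms of $\deg f$ and $[K:\Q]$. The most studied test cases are the quadratic maps with a critical point of period $n$, which form a rational curve when $n\le4$. Lists of their portraits over $\Q$ were given by Poonen \cite{Poonen} for $n=1$, by Canci and Vishkautsan \cite{CV} for $n=2$, by Vishkautsan \cite{Vish} for $n=3$, and by Dunaisky and Krumm \cite{DK} for $n=4$. Each list is proved complete only under hypotheses that include the absence of long rational cycles. The method of those papers treats one dynamical modular curve at a time, so it cannot limit the size of a portrait.

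The unconditional bounds for general maps depend on the number $s$ of bad primes. Benedetto \cite{Ben} proved a bound of order $s\log s$ for polynomials. For rational maps, after earlier work including \cite{CP}, the same order was reached by Yap \cite{Yap}. To our knowledge this is the best bound available for $n=3$ and $n=4$. Uniform bounds are known in other settings. Looper \cite{Looper} obtained them for unicritical polynomials from conjectures of $abc$ type. Zhang \cite{Zhang} recently proved them unconditionally over each number field for unicritical polynomials of degree at least four, and Ji and Xie \cite{JX} proved them for one-parameter families over complex function fields.

\subsection{Main results}
We show that for $n\in\{3,4\}$ the size of a portrait grows more slowly than every power of $s$.

\begin{thm}\label{main_thm}
For every $\varepsilon>0$ and $d\ge1$ there is an effectively computable constant $C(\varepsilon,d)$ with the following property. Let $K$ be a number field of degree at most $d$, and let $f\in K(x)$ be a map of degree two with a critical point of period $3$ or $4$ in $\PP^1(\bar K)$. If $f$ has $s$ bad primes, then
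\[\#\PrePer(f,K)\le C(\varepsilon,d)\,(s+1)^{\varepsilon}.\]
\end{thm}

We deduce this from a sharper statement. Fix $n\in\{3,4\}$ and define $\phi\in\Q(t)(x)$ by
\begin{equation}\label{family}
\phi(x)=\frac{(x-a)(x-t)}{x^2},\qquad
a=\begin{cases}1&\text{if }n=3,\\ (t-1)/(t-2)&\text{if }n=4.\end{cases}
\end{equation}
The critical cycle is $0\mapsto\infty\mapsto1\mapsto0$ or $0\mapsto\infty\mapsto1\mapsto a\mapsto0$. Let $\phi_c$ be the specialization at $t=c$. We always assume that $c\ne0$, and that $c\notin\{1,2\}$ if $n=4$.

\begin{thm}\label{denominator_thm}
For every $\varepsilon>0$ and $d\ge1$ there is an effectively computable $C(\varepsilon,d)$ such that, whenever $[K:\Q]\le d$ and $c\in K$,
\[\#\PrePer(\phi_c,K)\le C(\varepsilon,d)\,(\omega(c)+1)^{\varepsilon},\]
where $\omega(c)$ is the number of primes of $K$ at which $c$ is not integral.
\end{thm}

Since $\omega(c)\le d\,h(c)/\log2$, the portrait has $O_{\varepsilon,d}\big((h(c)+1)^\varepsilon\big)$ vertices. For algebraic integers $c$ the bound depends only on $[K:\Q]$, as Morton and Silverman predict. We do not prove their conjecture for all $c$, nor do we exclude the long cycles whose absence is assumed in \cite{DK,Vish}.

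\subsection{Methods}
Write $N=\#\PrePer(\phi_c,K)$, and suppose that $S$ places with $|c|_v>1$ account for most of $h(c)$. The proof compares two estimates.

The first says roughly that $h(c)\gg SN^{1/10}$. At a prime with $|c|_v>1$, the Julia set meets circles about the critical point $0$ whose radii have exponents with arbitrarily large powers of $2$ in their denominators. Equidistribution puts rational points on these circles, so the valuation of $c$ must be large. We use the energy method of Favre and Rivera-Letelier \cite{FRL}, applied at most bad places at once as in \cite{Looper}. The conclusion resembles the relation between torsion and the Szpiro ratio in \cite{HS}.

The second says that $N\le S^\varepsilon$ as soon as $h(c)\ge S^{1+\varepsilon}$. It is a form of Runge's method (compare \cite{BP}), carried out without fixing a modular curve. The exponent $1+\varepsilon$ is essential. To reach it, we approximate orbits $v$-adically by Puiseux series of very small degree. An auxiliary polynomial and a Hankel determinant then place every $r$-tuple of rational pre-periodic points on a curve of degree at most $S^2$ and very small canonical height. Finally, a Galois-theoretic argument shows that there are at most $S^{12}$ such curves for large $S$. The exponent does not depend on $r$, and so $N\le S^{12/r}$.

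The degeneration of $\phi$ at $t=\infty$ is of a type described by Kiwi \cite{Kiwi}; we verify directly what we need. The Galois computation follows an argument of Stoll \cite{Stoll}. The passage from a Hankel matrix of small rank to a finite scheme is the standard apolarity argument, as in \cite{BuBu}.

\subsection{Outline}
Section \ref{local_section} describes $\phi$ near $t=\infty$. Section \ref{equi_section} derives three consequences of equidistribution, including the first estimate and the count of curves. Section \ref{puiseux_section} constructs the Puiseux approximations, and Section \ref{runge_section} proves the second estimate and Theorem \ref{denominator_thm}. All implied constants are effective.

\section{The family near infinity}\label{local_section}
In this section we record the local properties of \eqref{family} and reduce Theorem \ref{main_thm} to Theorem \ref{denominator_thm}. The second critical point of $\phi$ is $\gamma=2at/(a+t)$. As $t\to\infty$, the map $\phi^2$ tends to
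\[g(x)=1+\frac{x^2}{x-1}.\]
The critical points of $g$ are $0$ and $2$. The first has orbit $0\mapsto1\mapsto\infty\mapsto\infty$, and the orbit of the second is strictly increasing.

\subsection{Preimages}
Let $\Omega$ be a complete algebraically closed valued field of characteristic $0$, and let $c\in\Omega$ satisfy $|c|>1$. If $\Omega=\C$, we assume that $|c|$ exceeds a suitable absolute constant. Put
\[u=1/c,\qquad \ord x=\frac{\log|x|}{\log|u|},\qquad U=\{x:|ux-1|<1\}.\]

\begin{lem}\label{local_lem}
Let $z\in\PP^1(\Omega)$. In parts {\rm(b)--(d)}, assume that $\Omega$ is non-archimedean.
\begin{enumerate}[(a)]
\item There is a backward orbit $z_1,\dots,z_5$ of $z$ with $z_2=1+O(|u|)$, $z_4=O(|u|^{1/2})$, and $uz_5=1+O(|u|^{1/2})$. The implied constants are absolute, and equal to $1$ if $\Omega$ is non-archimedean.
\item Let $\beta_j=(n-2)(1-2^{-j})$. Some $x\in\phi_c^{-(nj+2)}(z)$ has $\ord x=\beta_j$.
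\item If $x\in U$ and $\phi_c^j(x)\in U$ for some $j\ge1$, then $\ord(ux-1)\ge1/2$.
\item Suppose that the residue characteristic is $0$. Every point with residue $2$, in particular $\gamma$, has an infinite orbit avoiding $U$. For every $y\in g^{-j}(0)$, some $x\in\phi_c^{-(2j+4)}(z)$ has $\ord(x-y)\ge1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The preimage of $\infty$ is $0$. The reciprocals $y_1,y_2$ of the preimages of a finite point $z$ satisfy
\[y_1+y_2=1/a+u=1+O(|u|),\qquad y_1y_2=u(1-z)/a.\]
Thus we may choose $z_1=O(1)$. When $z=O(1)$, the two roots are $1+O(|u|)$ and $u(1-z)(1+O(|u|))$. The first root, applied to $z_1$, gives $z_2$. The second, applied to $z_2$, gives $1/z_3=O(|u|^2)$. The formula for $y_1y_2$ then gives $z_4$, and the second root applied to $z_4$ gives $z_5$. This proves (a).

For (b), we use
\[\phi_c(x)-1=\frac{ac-(a+c)x}{x^2},\qquad
\phi_c(x)-a=\frac{(x-1)((1-a)x-ac)}{x^2}\quad(n=4).\]
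Suppose that $\ord x=\beta>(n-3)/2$. Then $\ord\phi_c(x)=-1-2\beta$ and $\ord(\phi_c^2(x)-1)=2\beta$. If $n=4$, then also $\ord(\phi_c^3(x)-a)=2\beta-1$. In both cases $\ord\phi_c^n(x)=2\beta-(n-2)$. So $\phi_c^n$ is analytic on this disc, and it maps the circle $\ord x=\beta_j$ onto the circle $\ord x=\beta_{j-1}$ for $j\ge1$. Since $\ord z_2=0=\beta_0$, part (b) follows.

For (c), suppose that $\varrho=|ux-1|$ lies in $(|u|^{1/2},1)$. Then
\[|\phi_c(x)|=\varrho,\quad|\phi_c^2(x)|=|c|/\varrho^2,\quad|\phi_c^3(x)-1|=\varrho^2,\quad|\phi_c^4(x)|=|c|\varrho^2.\]
The last point lies in the annulus $1<|x|<|c|$, which is invariant because $|\phi_c(x)|=|c/x|$ there. Hence the orbit never returns to $U$.

For (d), let $|x|=1$ and $\bar x\ne1$. Then $u\phi_c(x)$ reduces to $(1-\bar x)/\bar x^2$, and $\phi_c^2(x)$ reduces to $g(\bar x)$. Along the $g$-orbit of $2$ the first quantity is negative, which gives the first assertion. If $y\in g^{-j}(0)$ with $j\ge1$, then $y\notin\{0,1,2,\infty\}$. Thus $\phi_c^2$ maps the residue class of $y$ isometrically onto that of $g(y)$, and $|\phi_c^2(y)-g(y)|\le|u|$. Pulling back $z_4$ along these classes gives the second assertion.
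\end{proof}

\begin{lem}
Theorem \ref{denominator_thm} implies Theorem \ref{main_thm}.
\end{lem}

\begin{proof}
Move the periodic critical point of $f$ and its next two iterates to $0,\infty,1$. The map becomes $(x-a)(x-c)/x^2$, where $a$ is the last point of the cycle. If $n=4$, the condition $1\mapsto a$ reads $a(c-2)=c-1$. So $f$ is conjugate to some $\phi_c$ over the field of definition of the critical point.

If this field is a quadratic extension of $K$, then both critical points have period $n$. Since $\gamma$ is not periodic for $\phi$, this happens for only finitely many $c$, and Northcott's theorem applies. Otherwise the conjugacy is defined over $K$. At a prime with $|c|>1$, the map $\phi_c$ sends the disc $|x-a|\le|u|$ bijectively onto the disc $|x|\le1$, so it has a repelling fixed point. Such a prime is bad, and therefore $\omega(c)\le s$.
\end{proof}

\subsection{The Galois action on residue classes}

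\begin{lem}\label{galois_lem}
Let $k$ be a number field. If every element of $g^{-j}(0)$ has degree at most $D$ over $k$, then $2^j\le D(1+\log_2[k:\Q])$.
\end{lem}

\begin{proof}
In the coordinate $z=x-1$, the map $g$ becomes $\tilde g(z)=(z+1)^2/z$. Let $R_j=\tilde g^{-j}(-1)$, a set of $2^j$ algebraic units with product $\pm1$, and let $k_j=\Q(R_j)$. Then $k_{j+1}$ is generated over $k_j$ by the square roots of $\Delta_z=z(z-4)$ for $z\in R_j$.

Define $(p_0,q_0)=(4,1)$ and $(p_{j+1},q_{j+1})=((p_j+q_j)^2,p_jq_j)$. The product of the $\Delta_z$ over $R_j$ is $\pm b_j$, where $b_j=p_j+q_j$. By induction, $p_j$ and $q_j$ are coprime, $b_j\equiv5\pmod 8$, and $b_i\mid p_jq_j$ for $i<j$. So the $b_j$ are odd, pairwise coprime, and not squares. As $k_j$ is unramified outside $2b_0\cdots b_{j-1}$, the numbers $\pm b_j$ are not squares in $k_j$.

We claim that the Galois group of $k_j/\Q$ has order $2^{2^j-1}$ and is transitive on $R_j$. Assume this for $j$. The relations among the $\Delta_z$ modulo squares form a submodule of $\F_2^{R_j}$. If it were nonzero, it would contain a nonzero vector fixed by this $2$-group, necessarily $(1,\dots,1)$. We have just excluded that relation. Hence $[k_{j+1}:k_j]=2^{2^j}$, and the claim holds for $j+1$.

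A $2$-group of permutations of $R_j$ with $o$ orbits has order at most $2^{2^j-o}$. Applying this to the Galois group of $kk_j/k$ gives $2^{o-1}\le[k:\Q]$, and by hypothesis $o\ge2^j/D$.
\end{proof}

\section{Consequences of equidistribution}\label{equi_section}
In this section $\KK$ is either a number field containing $c$, or a finite extension of $K(t)$ with $c=t$. In the second case we use the places trivial on $K$. We write $\nu_v$ for the usual weights in the product formula, and put
\[L_v=\log^+|c|_v,\qquad \wt(\Sigma)=\sum_{v\in\Sigma}\nu_vL_v,\qquad h=h(c)=\sum_v\nu_vL_v.\]
We assume from now on that $h\ge1$. In the function field case, $h=1$.

\subsection{An energy estimate}
We use standard potential theory on the Berkovich line; see \cite{BR,FRL}. Let $\mu_v$ be the canonical measure of $\phi_c$. Since $\phi_c^*\mu_v=2\mu_v$, a continuous function $\chi\ge0$ satisfies
\begin{equation}\label{mass}
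\int\chi\,d\mu_v\ge2^{-m}\quad\text{if $\chi=1$ at some point of every classical fiber of $\phi_c^m$.}
\end{equation}

A \textbf{test function} at a place with $L_v>0$ is a finite product of functions $\vartheta(\ord R(x))$. Here $R$ is a rational function, and $\vartheta$ is piecewise affine with values in $[0,1]$ and constant near $\pm\infty$. The Dirichlet energy of one such factor is
\[\calD(\vartheta\circ\ord R)=\frac{\deg R}{L_v}\int(\vartheta')^2,\]
and $\calD^{1/2}$ is subadditive under these products. Let $\osc(\chi,\varrho)$ be the supremum of $|\chi(x)-\chi(y)|$ over classical points at chordal distance $\|x,y\|\le\varrho$. Finally, let $\Lambda_v=|\log|a|_v|+|\log|c|_v|$, increased by $1$ if $v$ is archimedean. Then $\sum\nu_v\Lambda_v\ll h$.

\begin{lem}\label{energy_lem}
There are absolute constants $C,C_0\ge3$ with the following property. Let $\calQ\subset\PP^1(\KK)$ consist of $N\ge2$ points of canonical height at most $h/N$. Then there are numbers $E_v\ge0$ such that $\sum\nu_vE_v\le Ch(\log N)/N$ and
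\[\Big|\frac1N\sum_{x\in\calQ}\chi(x)-\int\chi\,d\mu_v\Big|\le\sqrt{E_v\calD(\chi)}+\osc(\chi,N^{-C_0\Lambda_v})\]
for every test function $\chi$ at $v$.
\end{lem}

\begin{proof}
The lift $\Phi=((X-aY)(X-cY),X^2)$ has resultant $(ac)^2$. Hence $p_0=\log\|\Phi(X,Y)\|-2\log\|(X,Y)\|$ is $O(\Lambda_v)$, and $\phi_c$ has chordal Lipschitz constant $\exp O(\Lambda_v)$. At an archimedean place $p_0$ also has such a Lipschitz constant. At a finite place it is constant on discs of radius $\exp(-O(\Lambda_v))$.

Put $p=\sum_{j\ge0}2^{-j-1}p_0\circ\phi_c^j$ and $\varrho=N^{-C_0\Lambda_v}$. Splitting the sum at $j=\log_2N$ gives $\osc(p,\varrho)\ll\Lambda_v/N$ when $C_0$ is large. The normalized Arakelov--Green function has the form
\[\calG_v(x,y)=-\log\|x,y\|+p(x)+p(y)+\kappa_v,\qquad\kappa_v=O(\Lambda_v).\]
It satisfies $\sum\nu_v\calG_v(x,y)=\hh(x)+\hh(y)$ for $x\ne y$.

Replace each point of $\calQ$ by the uniform measure on the circle of radius $\varrho$ about it, or by the corresponding Berkovich point. Let $\mu'_v$ be the average of these measures, and let $E_v=\iint\calG_v\,d\mu_v'\,d\mu_v'$. This is the energy of $\mu_v'-\mu_v$. It is therefore nonnegative, and the Cauchy--Schwarz inequality for the Dirichlet form gives the displayed estimate.

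The replacement increases each off-diagonal term by at most $O(\Lambda_v/N)$, and each diagonal term is $O(\Lambda_v\log N)$. Thus
\[E_v\le\frac1{N^2}\sum_{x\ne y}\calG_v(x,y)+O\Big(\frac{\Lambda_v\log N}N\Big).\]
Summing over $v$ completes the proof.
\end{proof}

\subsection{Large valuations}

\begin{prop}\label{valuation_prop}
Let $[K:\Q]\le d$, let $c\in K$, and let $N=\#\PrePer(\phi_c,K)$. There is a set $\Sigma$ of places with $L_v>0$ such that $\wt(\Sigma)\ge9h/10$ and $\nu_vL_v\gg_d N^{1/10}$ for every finite $v\in\Sigma$.
\end{prop}

\begin{proof}
Apply Lemma \ref{energy_lem} to $\PrePer(\phi_c,K)$. Let $\Sigma$ consist of the places with $L_v>0$ and $E_v\le10CL_v(\log N)/N$. Then $\wt(\Sigma)\ge9h/10$.

Let $v\in\Sigma$ be finite, and let $e$ be the order of the pole of $c$ at $v$. Then $\nu_vL_v\ge e(\log2)/d$, so we may assume that $N$ is large. Let $\chi$ be the tent function of $\ord x$ that equals $1$ at $\beta_j$ and vanishes outside $(\beta_{j-1},n-2)$. Its oscillation term is zero, and $\calD(\chi)\le2^{j+1}/L_v$. By Lemma \ref{local_lem}(b) and \eqref{mass}, its integral is at least $2^{-4j-2}$.

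We can choose $2^j\gg N^{1/10}$ with $10C\,2^{j+1}(\log N)/N<2^{-8j-4}$. Then $\chi(x)>0$ for some $x\in K$, so $0<n-2-\ord x<2^{2-j}$. Since $\ord x\in\frac1e\Z$, we obtain $e>2^{j-2}$.
\end{proof}

\subsection{Returns to $U$}
Fix an absolute constant $L_0\ge1$ such that Lemma \ref{local_lem}(a) gives $\ord(uz_5-1)\ge1/3$ whenever $L_v\ge L_0$. At such a place, we call $x$ \textbf{central} if $\ord(ux-1)\ge1/4$. Put $\delta_m=2(31/32)^{\lfloor m/5\rfloor}$.

\begin{prop}\label{return_prop}
For every $m\ge5$ there is $N_0=N_0(m)$ with the following property. Let $\calQ$ consist of $N_0$ points of $\PrePer(\phi_c,K)$. Let $I_v$ be the number of $x\in\calQ$ such that none of $x,\phi_c(x),\dots,\phi_c^{m-1}(x)$ is central at $v$. Then
\[\sum_{L_v\ge L_0}\nu_vL_vI_v\le\delta_mN_0h.\]
\end{prop}

\begin{proof}
Let $\chi_0$ be the function of $\ord(ux-1)$ that equals $1$ up to $1/4$, equals $0$ from $1/3$ on, and is affine in between. Put $\chi=\prod_{j<\lfloor m/5\rfloor}\chi_0\circ\phi_c^{5j}$. Then $\chi=1$ at each point counted by $I_v$.

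By Lemma \ref{local_lem}(a), the average of $\chi_0$ over any fiber of $\phi_c^5$ is at most $31/32$. Integrating out one factor at a time gives $\int\chi\,d\mu_v\le\delta_m/2$. Moreover, $\calD(\chi)\ll_m1/L_v$, and $\chi$ has Lipschitz constant $\exp O_m(\Lambda_v)$. As $\Lambda_v\ge1$, the oscillation term in Lemma \ref{energy_lem} tends to zero uniformly as $N_0\to\infty$. Finally,
\[\sum\nu_vL_v\sqrt{E_v/L_v}\le\Big(h\sum\nu_vE_v\Big)^{1/2}\ll h\sqrt{(\log N_0)/N_0}.\]
The result follows for large $N_0$.
\end{proof}

\subsection{Curves of small degree and height}
Let $\calX_r(\rho)$ be the set of tuples $\zeta\in\PP^1(\overline{K(t)})^r$ such that
\[[K(t,\zeta):K(t)]\le\rho\qquad\text{and}\qquad\hh_\phi(\zeta_l)\le\rho^{-6}\quad(1\le l\le r).\]

\begin{prop}\label{count_prop}
If $[K:\Q]\le d$ and $\rho$ is large in terms of $r$ and $d$, then $\#\calX_r(\rho)\le\rho^6$.
\end{prop}

\begin{proof}
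Let $L/K(t)$ have degree at most $\rho$, and let $1\le D\le\rho$. We claim that there are $O_d((D\log\rho)^5)$ points of degree at most $D$ over $L$ with canonical height at most $\rho^{-6}$. For large $\rho$ this bound is smaller than $\rho^6-1$. It therefore suffices to prove it for a set $\calQ$ of $N\le\rho^6$ such points, and we may assume that $N$ is large.

Apply Lemma \ref{energy_lem} over $L(\calQ)$. Some place $v$ above $t=\infty$ has $E_v\le C(\log N)/N$. For $y\in g^{-j}(0)$, consider
\[\chi(x)=\min\{1,\max\{0,2\ord(x-y)\}\}.\]
Its energy is $2$ and its oscillation term is zero. Its integral is at least $2^{-2j-4}$, by Lemma \ref{local_lem}(d) and \eqref{mass}. Hence, for some $j$ with $2^j\gg N^{1/5}$, every $y\in g^{-j}(0)$ is the residue of a point of $\calQ$. These residues have degree at most $D$ over the residue field of $L$ at $v$, which has degree at most $d\rho$ over $\Q$. Lemma \ref{galois_lem} gives $2^j\ll_d D\log\rho$, proving the claim.

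Now choose the coordinates of $\zeta$ successively. Round the degree of $\zeta_l$ over $K(t,\zeta_1,\dots,\zeta_{l-1})$ up to a power of two, say $D_l$. Then $\prod D_l\le2^r\rho$, and there are $O_r((\log\rho)^r)$ possible sequences $(D_l)$. The claim gives
\[\#\calX_r(\rho)\ll_{r,d}\rho^5(\log\rho)^{6r}.\qedhere\]
\end{proof}

\section{Puiseux approximations to orbits}\label{puiseux_section}
In this section we approximate an orbit of $\phi_c$, at most places with $|c|_v>1$, by an orbit of $\phi$ defined over a small extension of
\[\F=K((T)),\qquad T=1/t.\]
We use the coordinate $w(x)=1/(x-2)$, in which all the relevant series are integral.

Let $A=(A_p)$ be a family of real numbers $A_p\ge1$, indexed by the places of $\Q$, with $A_\infty\ge2$. Put $h(A)=\sum\log A_p$, and write $A_v=A_p$ for $v\mid p$. A series in $\Qbar[[T^{1/e},z]]$ is \textbf{$A$-bounded} if, under every embedding $\Qbar\to\C_p$, it converges and has absolute value at most $A_p$ on the polydisc $|T|,|z|<1/A_p$.

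We need Eisenstein's theorem in the following form, which follows from \cite[Theorem 6.3]{BB}. Suppose that a series in $\Qbar[[T^{1/e}]]$ is a root of a nonzero polynomial over $\Q[T]$ whose degrees and logarithmic height are at most $H$, where $H\ge e$. Then the series is $A$-bounded for some $A$ with $h(A)\ll H^2$.

\subsection{Inverse branches}
Fix $N_0$. Let $\Pi$ be the finite set of periodic points of $\phi$ of period less than $N_0$, regarded as Puiseux series or $\infty$. A \textbf{seed} is either an element of $\Pi$ or the series $\sigma_0=t(1+z)$. A \textbf{branch of depth $j$} is a solution $\psi$ of $\phi^j(\psi)=\sigma$, where $\sigma$ is a seed.

For the $T$-adic absolute value, the disc $U$ contains no postcritical point, by Lemma \ref{local_lem}(d). So each branch of $\sigma_0$ lies in $\F_\psi[[z]]$, where $\F_\psi=\F(\psi(T,0))$ has degree at most $2^j$ over $\F$. A branch of a periodic seed is defined over a field $\F_\psi$ of degree $O_{N_0}(2^j)$.

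\begin{lem}\label{branch_lem}
For each $M\ge1$ there are an integer $e\ll_{N_0}2^M$ and a family $A$ with $h(A)\ll_{N_0}C_1^M$, where $C_1$ is absolute, such that every branch $\psi$ of depth $j\le M$ has the following properties.
\begin{enumerate}[(a)]
\item The series $w(\psi)$ lies in $\Qbar[[T^{1/e},z]]$ and is $A$-bounded.
\item If $j\ge1$, then either $(T\psi-1)^{-1}$ is $A$-bounded, or $T\psi-1$ is $A$-bounded and divisible by $T^{1/e}$. In the second case, if the seed is $\sigma_0$, then $T\psi-1$ is divisible by $T^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The orbit of $\psi(T,0)$ is finite or meets $U$. By Lemma \ref{local_lem}(d), its residue is not $2$, so $w(\psi(T,0))$ is integral. The homogeneous iterates of $\phi$ up to order $M$, with denominators cleared, have degrees and logarithmic heights $\exp O(M)$. For periodic seeds, the lemma therefore follows by applying Eisenstein's theorem to $O_{N_0}(2^M)$ series.

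Now let the seed be $\sigma_0$. For $b\in\{\infty,t,2,\gamma\}$ and $1\le i\le M$, use the homogeneous iterates to write $\phi^i(b)=(P:Q)$ with $P,Q\in\Z[T]$. This point is not in $U$, so
\[TP-(1+z)Q=T^{\beta}\ell(T,z),\qquad\ell\in\Z[T,z],\quad\ell(0,0)\ne0,\]
with $\beta\le\exp O(M)$. Choose $A$, with $h(A)\le\exp O(M)$, so that every such $\ell$ has absolute value at least $1/A_p$ on the polydisc. We also require that $\phi$ have degree two there for $T\ne0$. Off $T=0$, a branch of depth $1\le j\le M$ then omits the values $\infty,t,2$, and a branch of depth $j<M$ omits $\phi(\gamma)$.

We show by induction on $j$ that each branch is analytic in $(T^{1/2^j},z)$, apart from a possible pole along $T=0$. Note that a function of this kind with no zeros off $T=0$ is a power of $T$ times an analytic unit. The preimages $\psi'$ of $\psi$ are given by
\[\frac1{\psi'}=\frac1\gamma\pm\sqrt{\frac{T(\psi-\phi(\gamma))}{a}}.\]
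If $p\ne2$, a unit on the polydisc has an analytic square root. If $p=2$, it has one after the radii in $T^{1/2^M}$ and $z$ are divided by $4$. This proves the induction step, at a total cost of $O(M2^M)$ in $\log A_2$.

For $j\ge1$, each of $w(\psi)$ and $(T\psi-1)^{\pm1}$ is a root of a polynomial over $\Z[T,z]$ of degree and logarithmic height $\exp O(M)$. Its leading coefficient is one of the polynomials $T^\beta\ell$. So $T^\beta$ times the function is bounded on the polydisc, by numbers whose logarithms sum over $p$ to $\exp O(M)$. If the function has no pole along $T=0$, the maximum principle shows that it is $A$-bounded, after an enlargement of $A$ of the permitted size. This proves (a), the case $j=0$ being immediate.

Finally, $T\psi-1$ is $T^\alpha$ times a unit. If $\alpha\le0$, its inverse has no pole. If $\alpha>0$, then $\psi(T,0)\in U$, and Lemma \ref{local_lem}(c) gives $\alpha\ge1/2$. This proves (b).
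\end{proof}

\subsection{Approximation of an orbit}
To evaluate a Puiseux series at $T=u$ at a place $v$ of $K$, we fix an extension of $v$ to $\Qbar$ and compatible roots of $u$.

\begin{prop}\label{approx_prop}
Let $0<\eta<1$ and $r\ge1$. For every integer $q$ that is large in terms of $\eta$ and $r$, there is a family $B$ with $h(B)\ll_{\eta,r}(2C_1)^{\eta q}$ that has the following property.

For each $x\in\PrePer(\phi_c,K)$ there is a set of places $\calB(x)$ with $\wt(\calB(x))\le h/(10r)$. If $v\notin\calB(x)$ and $L_v>L_0+\log B_v$, then there is a point $\xi$ of degree $O_{\eta,r}(2^{\eta q})$ over $\F$ such that, for $0\le i\le q$, the series $w(\phi^i(\xi))$ is $B$-bounded and
\[\big|w(\phi_c^i(x))-w(\phi^i(\xi))|_{T=u}\big|_v\le B_v|u|_v^q.\]
\end{prop}

\begin{proof}
Choose $m\ge5$ with $60rm\delta_m\le\eta/4$, and let $N_0=N_0(m)$. Write $x_i=\phi_c^i(x)$. Let $\kappa$ be the first index for which $x_\kappa$ is periodic of period less than $N_0$, with $\kappa=\infty$ if there is none. At a place with $L_v\ge L_0$, call an index $i$ \emph{marked} if $x_i$ is central or $i\ge\kappa$. Call it \emph{idle} if $[i,i+m)$ contains no marked index.

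Any $N_0$ consecutive iterates preceding $x_\kappa$ are distinct. Apply Proposition \ref{return_prop} to blocks of this length. By Markov's inequality, outside a set $\calB(x)$ of weight at most $h/(10r)$, the number of idle indices in $[0,6mq)$ is at most
\[10r(6mq\delta_m+N_0)\le\eta q/2.\]
Fix such a place. At least $4mq$ indices in $(q,6mq)$ are not idle, so at least $4q$ indices in $(q,6mq+m)$ are marked. Let $i_*$ be the smaller of $\kappa$ and the $4q$th marked index after $q$.

The marked indices divide $[-1,i_*]$ into gaps. A gap of length $\ell>2m$ contains at least $\ell-m>\ell/2$ idle indices below $6mq$. Therefore
\begin{equation}\label{gaps}
\text{the gaps longer than $2m$ have total length at most $\eta q$.}
\end{equation}
Apply Lemma \ref{branch_lem} with $M=\lceil\eta q\rceil\ge2m$, and set $B_p=A_p^{20e}$. Assume now that $L_v>L_0+\log B_v$.

We select a branch for each gap, working backwards. If $i_*=\kappa$, choose $\sigma\in\Pi$ with $\sigma(u)=x_\kappa$, and use a branch of $\sigma$ for the last gap. Every other gap ends at a central point $x_{i'}$, and there we use a branch of $\sigma_0$ evaluated at $(u,ux_{i'}-1)$. The values of the branches exhaust the corresponding fiber of the iterate of $\phi_c$. So we can select the branch whose value is the preceding marked point, or $x_0$ in the case of the first gap.

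Suppose that a selected branch $\psi$ leads to a preceding marked point, and put $\Psi=T\psi-1$. Its value has absolute value at most $|u|_v^{1/4}<1/A_v$, so the second alternative of Lemma \ref{branch_lem}(b) holds. Consider any place $p$ and any $|T|<1/B_p$. The Schwarz lemma gives $|\Psi|<A_p^{-2}$. If the seed is $\sigma_0$, then $|\Psi|\le A_p^2|T|^{1/2}$, and Cauchy's estimate gives
\begin{equation}\label{contraction}
|\Psi(T,z)-\Psi(T,z')|\le|T|^{1/4}|z-z'|\qquad(|z|,|z'|<A_p^{-2}).
\end{equation}

We may thus compose the selected branches, substituting each $\Psi$ for $z$ in the branch for the preceding gap. We start from $\sigma$ if $i_*=\kappa$, and from $z=0$ otherwise. Let $\xi$ be the result. Each $\phi^i(\xi)$ with $i\le q$ is a branch of depth at most $M$, evaluated at a series $z(T)$ with $|z(T)|<A_p^{-2}$. So $w(\phi^i(\xi))$ is $B$-bounded.

If $i_*=\kappa$, the approximation is exact. Otherwise the initial error in $z$ is at most $|u|_v^{1/4}$. By \eqref{contraction}, it is at most $|u|_v^q$ at the first marked index after $q$ and at all earlier marked indices. Cauchy's estimate for $w(\psi)$ gives the stated inequality.

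The point $\xi$ is defined over the compositum of the fields $\F_\psi$ of the selected branches. Those of depth at most $2m$ belong to a finite set depending only on $m$. By \eqref{gaps}, the others contribute a factor $O_m(2^{\eta q})$ to the degree.
\end{proof}

\section{Bounds for portraits}\label{runge_section}
In this section we prove Theorem \ref{denominator_thm}. Fix a valuation ring $\mathfrak O$ of $\overline{K(t)}$ above $t=c$. It defines a specialization map from $\PP^1(\overline{K(t)})^r$ to $\PP^1(\bar K)^r$.

Let $V$ be the space of polynomials over $K$ in $t$ and in variables $w_{l,i}$, for $1\le l\le r$ and $0\le i<k$, of degree at most $1$ in $t$ and at most $2$ in each $w_{l,i}$. For an $r$-tuple $\xi$ over an extension of $\F$, let $F[\xi]$ be the value of $F\in V$ at $w_{l,i}=w(\phi^i(\xi_l))$. We call $\xi$ \textbf{integral} if all these values are integral. For $x\in\PP^1(K)^r$, define $F[x]$ in the same way with $t=c$, provided that all $w(\phi_c^i(x_l))$ are finite. Orders of series are normalized by $\ord T=1$.

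\subsection{A zero estimate}

\begin{prop}\label{zero_prop}
Let $\xi_v$ be finitely many integral $r$-tuples, defined over extensions $\F_v/\F$ of total degree $S_1$. Let $q\ge1$, put $\rho=(q+3)S_1$, and assume that $\rho<2^{k-1}$. Suppose that $F[x]=0$ for every $F$ in
\[W=\{F\in V:\ord F[\xi_v]\ge q\text{ for all }v\}.\]
Then $x$ is the specialization of a tuple $\zeta$ with $[K(t,\zeta):K(t)]\le\rho$ and $\hh_\phi(\zeta_l)\ll q\rho/2^k$ for all $l$.
\end{prop}

\begin{proof}
By a \emph{monomial} we mean a monomial in $V$ that does not involve $t$.

\emph{Step 1: a functional over $K(t)$.}
Let $\mathcal O_v$ be the valuation ring of $\F_v$. The functional $F\mapsto F[x]$ factors through a subspace of $\bigoplus T^{-1}\mathcal O_v/T^q\mathcal O_v$. By trace duality, there are $\omega_v\in\F_v$ with $\ord\omega_v\ge-q$ such that $F[x]$ is the coefficient of $T$ in
\[\theta(F)=\sum_v\Tr_{\F_v/\F}(\omega_vF[\xi_v]).\]
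For a monomial $G$, apply this to $G$ and $tG$. The coefficients of $T$ and $T^2$ in $\theta(G)$ are then $G[x]$ and $cG[x]$. Define
\[\lambda(G)=\big(\text{polynomial part of }\theta(G)\big)+\frac{G[x]}{t-c}\in K(t),\]
and extend $K(t)$-linearly. For each monomial $G$ we have
\begin{equation}\label{lambda}
\ord(\lambda(G)-\theta(G))\ge3,\qquad(t-c)\lambda(G)\in K[t]\text{ has degree at most }q+1.
\end{equation}

\emph{Step 2: restriction to the graph of the iterates.}
Embed $(\PP^1)^r$ in $(\PP^1)^{rk}$ by the functions $w\circ\phi^i$. The image is the complete intersection of the relations $R_{l,i}$ expressing that $w_{l,i+1}$ is the image of $w_{l,i}$. Each has bidegree $(2,1)$ in $(w_{l,i},w_{l,i+1})$ and degree at most $2$ in $t$.

Let $G$ be a monomial such that $R_{l,i}G$ has degree at most $2$ in each variable $w$. Then $\theta(R_{l,i}G)=0$, so $\ord\lambda(R_{l,i}G)\ge1$. This rational function has no pole at $t=c$, because the relation vanishes at $x$. It is therefore a polynomial in $t$ vanishing at infinity, and so it is zero.

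Twist the Koszul complex of the relations by $\mathcal O(2,\dots,2)$. All the resulting degrees are at least $-1$, so its terms have no higher cohomology. It follows that $\lambda$ descends to a functional on $\calS_{2D}$, where
\[D=2^k-1,\qquad\calS_j=H^0\big((\PP^1_{K(t)})^r,\mathcal O(j,\dots,j)\big).\]
The multilinear monomials give a basis of $\calS_D$, and this remains true at $t=c$. Indeed, if $(P:Q)$ is any map of degree two, every binary form of odd degree is uniquely $XA(P,Q)+YB(P,Q)$, and one argues by induction on $k$.

\emph{Step 3: the rank.}
Consider the matrix $((t-c)\lambda(GG'))$, indexed by multilinear monomials. It is the sum of $((t-c)\theta(GG'))$ and a matrix with entries of order at least $2$. The first summand has rank at most $S_1$ and entries of order at least $-q-1$. Every minor of size $\rho+1$ therefore has order at least
\[2(\rho+1-S_1)-(q+1)S_1>0.\]
Such a minor is a polynomial in $t$, so it vanishes. Thus the form $\lambda(GG')$ on $\calS_D$ has rank at most $\rho$. It is nonzero, since $\lambda(1)$ has a pole.

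\emph{Step 4: a finite scheme.}
Let $J$ be the homogeneous ideal with $J_j=\{G\in\calS_j:\lambda(G\calS_{2D-j})=0\}$, and put $H(j)=\dim\calS_j/J_j$. Then $H(j)=H(2D-j)$ and $H(D)\le\rho$. Macaulay's theorem states that $H(j+1)\le H(j)$ whenever $H(j)\le j$. With the symmetry, this shows first that $H\le\rho$ everywhere, and then that $H$ has a constant value $\rho'\ge1$ on $[\rho,2D-\rho]$.

Let $I$ be the ideal generated by $J_\rho$. Its Hilbert function has maximal growth from degree $\rho$ to degree $\rho+1$. By Gotzmann's persistence theorem, $\dim\calS_j/I_j=\rho'$ for all $j\ge\rho$. (For both theorems see \cite[\S\S4.2--4.3]{BH}; we apply them in the Segre embedding.) So $I$ defines a finite scheme $Z$ of length $\rho'$ over $K(t)$.

Forms of degree at least $\rho'$ in each factor restrict surjectively to $Z$. Hence $\calS_j/I_j=H^0(Z,\mathcal O(j,\dots,j))$ for $j\ge\rho$. After trivializing the line bundles on $Z$, we may regard $\lambda$ as a functional on the coordinate algebra of $Z$. The associated bilinear form is nondegenerate, because $H(D)=\rho'$.

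Some point $\zeta$ of $Z$ specializes to $x$. Otherwise, a product of linear forms would give a form $G$ of degree $2D$ in each factor, with coefficients in $\mathfrak O$, that vanishes on $Z$ and whose reduction does not vanish at $x$. By Step 2, $G$ is an $\mathfrak O$-linear combination of monomials. So $(t-c)\lambda(G)$ reduces to a nonzero multiple of the value at $x$. This contradicts $\lambda(G)=0$. Clearly $\zeta$ has degree at most $\rho$.

\emph{Step 5: the height.}
Fix $l$. The multilinear monomials not involving $w_{l,k-1}$ span the forms of degree $2^{k-1}-1\ge\rho$ in the $l$th factor and $D$ in the others. Choose $\rho'$ of them, $G'_j$, that give a basis on $Z$. Also choose multilinear monomials $G_i$ that give a basis of $\calS_D/I_D$. By nondegeneracy,
\[\det\big((t-c)\lambda(G_iG'_j(w_{l,k-1}-y))\big)\in K[t,y]\]
is a nonzero multiple of the norm from $Z$ of $P-yQ$, where $(P:Q)$ represents $w\circ\phi^{k-1}$ on the $l$th factor. It is thus a nonzero polynomial, and it vanishes at $y=w(\phi^{k-1}(\zeta_l))$ if this value is finite. By \eqref{lambda}, its degree in $t$ is at most $(q+1)\rho$. Hence $w(\phi^{k-1}(\zeta_l))$ has height at most $(q+1)\rho$, and $2^{k-1}\hh_\phi(\zeta_l)\ll q\rho$.
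\end{proof}

\subsection{Runge's method}

\begin{prop}\label{runge_prop}
Let $0<\varepsilon\le1$ and $d\ge1$. There is $S_0=S_0(\varepsilon,d)$ with the following property. Let $[K:\Q]\le d$, let $c\in K$, and let $S\ge S_0$. Suppose that $h\ge S^{1+\varepsilon}$ and that some set $\Sigma$ of at most $S$ places has $\wt(\Sigma)\ge9h/10$. Then $\#\PrePer(\phi_c,K)\le S^\varepsilon$.
\end{prop}

\begin{proof}
Put
\[r=\lceil12/\varepsilon\rceil,\qquad k=\lceil15\log_2S\rceil,\qquad q=C_2rk,\]
where $C_2$ is a large absolute integer. Choose $\eta=\eta(\varepsilon)$ so small that
\begin{equation}\label{eta}
(2C_1)^{\eta q}\,2^{r\eta q}\le S^{\varepsilon/2}.
\end{equation}
Let $B$ be given by Proposition \ref{approx_prop}. Throughout, $S$ is large in terms of $\varepsilon$ and $d$.

Fix $x\in\PrePer(\phi_c,K)^r$. Remove from $\Sigma$ the places in $\bigcup_l\calB(x_l)$ and those with $L_v\le L_0+\log B_v$. Their weight is at most $h/10+SL_0+h(B)$, so the remaining set $\Sigma'$ has weight at least $h/2$. For each $v\in\Sigma'$, Proposition \ref{approx_prop} gives an integral tuple $\xi_v$ approximating $x$. The fields of definition of these tuples have total degree
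\[S_1\ll_\varepsilon S\,2^{r\eta q}.\]
Define $W$ as in Proposition \ref{zero_prop}. We will show that $F[x]=0$ for all $F\in W$.

The space $W$ has codimension $R\le(q+1)S_1$. Over $\Qbar$, it is cut out by the coefficients of $T^\alpha$, for $\alpha<q$, in the series $F[\xi_v]$ and their conjugates. By Cauchy's estimate, each of these linear forms has entries of absolute value at most $B_p^{2q}$ above $p$. Cramer's rule gives a basis of $W$ whose elements have projective height
\[h(F)\le R\big(2q\,h(B)+\log R\big)\ll_\varepsilon S^{1+\varepsilon/2}(\log S)^2,\]
where we used \eqref{eta}. In particular, $h(F)\le h$.

Let $F$ be one of these basis elements, and let $\|F\|_v$ be the largest absolute value of a coefficient. For $v\in\Sigma'$, the series $TF[\xi_v]$ is bounded by $\|F\|_vB_v^{O(q)}$ on $|T|<1/B_v$, and it vanishes to order $q+1$. The Schwarz lemma and the approximation in Proposition \ref{approx_prop} give
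\[|F[x]|_v\le\|F\|_vB_v^{O(q)}|u|_v^{q-1}.\]
At the other places we use the trivial bound
\[|F[x]|_v\le\|F\|_v\max\{1,|c|_v\}\prod_{l,i}\max\{1,|w(\phi_c^i(x_l))|_v\}^2,\]
with an extra factor $2\cdot3^{rk}$ if $v$ is archimedean. Pre-periodic points of $\phi_c$ have height $O(h)$. If $F[x]\ne0$, the product formula therefore yields
\[\tfrac12(q-1)h\le h(F)+O(q\,h(B))+O(rkh)=O(rkh),\]
with absolute implied constants. This is false when $C_2$ is large enough. Hence $F[x]=0$ on $W$.

We have $(q+3)S_1\le S^2<2^{k-1}$. By Proposition \ref{zero_prop}, $x$ is the specialization of a tuple of degree at most $S^2$ whose coordinates have canonical height $O(qS^{-13})$. For large $S$, this tuple lies in $\calX_r(S^2)$. Since $x$ was arbitrary, Proposition \ref{count_prop} gives
\[\#\PrePer(\phi_c,K)^r\le\#\calX_r(S^2)\le S^{12}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{denominator_thm}}
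We may assume that $\varepsilon\le1$. Put $N=\#\PrePer(\phi_c,K)$. If $h(c)$ is bounded, then the pre-periodic points in $\PP^1(K)$ have bounded height and degree, so $N$ is bounded by Northcott's theorem. In particular, we may assume that $h\ge1$.

Let $\Sigma$ be given by Proposition \ref{valuation_prop}, and put $S=\max\{\#\Sigma,S_0,2d\}$. Then $S\ll_{\varepsilon,d}\omega(c)+1$. If $h\ge S^{1+\varepsilon}$, Proposition \ref{runge_prop} gives $N\le S^\varepsilon$.

Suppose that $h<S^{1+\varepsilon}$. If $S\ne\#\Sigma$, then $h$ is bounded in terms of $\varepsilon$ and $d$, and we are done. Otherwise at least $S/2$ places of $\Sigma$ are finite, and Proposition \ref{valuation_prop} gives
\[SN^{1/10}\ll_d h<S^{1+\varepsilon}.\]
Thus $N\ll_d S^{10\varepsilon}$. Replacing $\varepsilon$ by $\varepsilon/10$ completes the proof.\qed

\end{document}
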